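\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbf B}
\newcommand{\UU}{\mathbf U}
\newcommand{\PP}{\mathcal P}
\newcommand{\act}{\triangleright}

\begin{document}

\title[Homotopy types of Hopf crossed modules]{Crossed modules of Hopf algebras and formal homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

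\begin{abstract}
We determine, over an arbitrary field, what crossed modules of Hopf algebras and simplicial cocommutative Hopf algebras describe up to weak equivalence.
\begin{itemize}
\item[-] Simplicial cocommutative Hopf algebras model exactly the pointed connected flat stacks on finite schemes whose homotopy sheaves are formal groups.
\item[-] Crossed modules of Hopf algebras, whose top Hopf algebra need not be cocommutative, are classified by two homotopy Hopf algebras and one cohomology class.
\item[-] If the two homotopy Hopf algebras are finite dimensional, then every class has a finite dimensional representative.
\end{itemize}
The class does not in general come from a cocycle in the sense of Sweedler.
\end{abstract}

\maketitle

\section*{Introduction}

Crossed modules of groups owe their importance to the theorem of Mac Lane and Whitehead \cite{MW}. They model connected homotopy 2-types, and up to weak equivalence they are classified by a group, a module over it and a class in the third cohomology. Kan's theorem that simplicial groups model all connected homotopy types is its extension to all degrees.

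Crossed modules of Hopf algebras were introduced in \cite{FLV} and studied as quantum 2-groups in \cite{Majid}. B\"ohm \cite{BII,BIII} identified them, for monoids in a very general setting, with relative internal categories and with simplicial monoids of Moore length 1. Cocommutative Hopf algebras form a semi-abelian category \cite{GSV} (see \cite{SZ} for other base categories), and their Moore complexes were investigated in \cite{Emir}. These results compare the structures up to isomorphism. To our knowledge it has remained unknown what they describe up to \emph{weak equivalence}.

The classical arguments use two facts which fail for Hopf algebras: that surjections have set-theoretic sections, and that free objects are projective. In a semi-abelian category one can still define cohomology groups as groups of crossed extensions \cite{BR}, but this does not compute them. Our aim is to prove the following over any field.
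\begin{itemize}
\item[{-}] The homotopy theory of simplicial cocommutative Hopf algebras is equivalent to that of the pointed connected stacks, on the flat site of finite schemes, whose homotopy sheaves are formal groups (Theorem \ref{thm:simplicial}).
\item[{-}] The crossed modules of \cite{FLV,BII} with $\pi_0=H$ and $\pi_1=A$ are classified by the second cohomology of $H$ with coefficients in the stack of Galois coobjects of $A$ (Theorem \ref{thm:xmod}). Here $A$ need not be cocommutative. Among cocommutative crossed modules the classifying group is the third cohomology with coefficients in $A$ (Corollary \ref{cor:postnikov}).
\item[{-}] If $H$ and $A$ are finite dimensional, then every class is realized by finite dimensional Hopf algebras (Theorem \ref{thm:finite}).
\end{itemize}

The first statement is a counterpart, for formal groups, of the description of To\"en's schematic homotopy types by simplicial affine group schemes \cite{Toen,KPT}; the idea of completing a free resolution is taken from there. The cohomological description of extensions of stacks of groups is due to Breen \cite{Breen}. The difficulty is to show that the resulting stacks come from Hopf algebras. It is resolved by Proposition \ref{prop:free}: a free cocommutative Hopf algebra, although not projective, has the cohomology of a suspension.

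In Section \ref{sec:sheaves} we embed cocommutative Hopf algebras exactly into sheaves of groups. In Section \ref{sec:free} we compute the cohomology of the free ones. This is applied to simplicial Hopf algebras in Section \ref{sec:simplicial} and to crossed modules in Section \ref{sec:xmod}.

\section{Hopf algebras versus sheaves of groups}\label{sec:sheaves}

Throughout, $k$ is a field. We write $\Delta(y)=y_1\otimes y_2$ for a comultiplication, $\varepsilon$ for a counit, $S$ for an antipode and $\Box$ for the cotensor product. The letter $R$ always denotes a finite dimensional commutative $k$-algebra, and $M_R:=M\otimes R$.

By a \emph{sheaf} we mean a sheaf on the category of finite $k$-schemes $\Spec R$, for the topology whose covers are the finite, jointly surjective families of flat maps. This topos is coherent, so it has enough points. Its filtered colimits are computed sectionwise.

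A cocommutative coalgebra $X$ gives the sheaf
$$X(R):=\{\text{grouplike elements of }X_R\}=\{\text{coalgebra maps }R^*\to X\}.$$
Since $X$ is the union of its finite dimensional subcoalgebras, this identifies cocommutative coalgebras with the functors of $R$ which preserve finite limits. We call such sheaves \emph{formal}. They are closed under limits, filtered colimits and coproducts. If $X$ and $Z$ are formal, then so is the sheaf $\Map(X,Z)$ of maps.

Cocommutative Hopf algebras are thus the same as formal sheaves of groups, or \emph{formal groups} \cite[Exp.~VII$_{\mathrm B}$]{SGA3}. Their inclusion into all sheaves of groups is a functor between locally presentable categories which preserves limits and filtered colimits. So it has a left adjoint $\Gamma\mapsto\Gamma^\wedge$. The same holds for abelian groups.

For a comodule $M$ over a cocommutative coalgebra $X$ and for $x\in X(R)$, define the \emph{fibre}
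$$M_x:=\{m\in M_R \mid \text{the coaction sends $m$ to }m\otimes x\}.$$

\begin{lemma}\label{lem:fibres}
The assignment $M\mapsto(M_x)_x$ is an equivalence from injective $X$-comodules to families of projective $R$-modules, indexed by all $x\in X(R)$ and compatible with base change. We have $(M\otimes M')_{(x,x')}=M_x\otimes_RM'_{x'}$. For a coalgebra map $f:X\to X'$ and an injective $X'$-comodule $M'$, the comodule maps $M\to M'$ along $f$ correspond to compatible families of maps $M_x\to M'_{f(x)}$.
\end{lemma}

\begin{proof}
An injective comodule is a direct summand of some $V\otimes X$, whose fibres are $V_R$. This gives projectivity, compatibility with base change and the formula for tensor products. For $X=R^*$ the claim is the equivalence $\Hom_R(R^*,-)$ between injective and projective $R$-modules, with inverse $R^*\otimes_R-$. In general, $M$ is the union of the comodules $D\Box_XM$ for the finite dimensional subcoalgebras $D$ of $X$. The last claim follows since $X\Box_{X'}M'$ is injective, with fibres $M'_{f(x)}$.
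\end{proof}

A Hopf algebra map $\kappa$ is \emph{cocentral} if $\kappa(y_1)\otimes y_2=\kappa(y_2)\otimes y_1$. Coflatness over cocentral quotients is treated in \cite{CK}. We include a short proof which needs no assumption on the antipode.

\begin{lemma}\label{lem:coflat}
Let $\kappa:Y\to N$ be a surjective cocentral map of Hopf algebras. Then $Y$ is an injective $N$-comodule, and its fibres over fields are non-zero.
\end{lemma}

\begin{proof}
Put $A:=\{a\in Y\mid\kappa(a_1)\otimes a_2=1\otimes a\}$. The map
$$Y\otimes A\to Y\Box_NY,\qquad y\otimes a\mapsto y_1\otimes y_2a$$
is an isomorphism of left $Y$-comodules, with inverse $y\otimes y'\mapsto y_1\otimes S(y_2)y'$. Hence $V\Box_NY\cong V\otimes A$ is an exact functor of the right $Y$-comodule $V$.

Let $E\subseteq Y$ be a finite dimensional subcoalgebra and put $D:=\kappa(E)$. Then $R:=D^*$ is a central subalgebra of $\Lambda:=E^*$. Since these $D$ exhaust $N$, it suffices to show that $M:=D\Box_NY$ is an injective $R$-module. By the previous paragraph, $\Hom_R(\Lambda,M)$ is an injective $\Lambda$-module.

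Let $I$ be the injective hull of $M$. A map $\Lambda\to I$ which is killed by the radical of $R$ takes values in the socle of $I$, hence in $M$. The radical of $R$ generates a nilpotent ideal of $\Lambda$, so $\Hom_R(\Lambda,M)$ is essential in $\Hom_R(\Lambda,I)$. The two modules are therefore equal. Evaluation at $1$ maps $\Hom_R(\Lambda,I)$ onto $I$, so $M=I$.

Finally, $E\to D$ is a surjection of $D$-comodules. So $E$ has a non-zero component over each block of $D$, and the fibres are non-zero.
\end{proof}

\begin{proposition}\label{prop:epi}
A surjection $G\to Q$ of cocommutative Hopf algebras is an epimorphism of sheaves.
\end{proposition}

\begin{proof}
Let $q\in Q(R)$. A finite flat cover and a lift of $q$ over $\bar k$ are defined over a finite extension of $k$. So we may assume that $k$ is algebraically closed and that $R$ is local, with maximal ideal $\mathfrak m$. Grouplike elements lift, and the connected component of $G$ maps onto that of $Q$. So we may assume that $G$ and $Q$ are connected.

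In characteristic $0$ we have $G(R)=\exp(\operatorname{Lie}G\otimes\mathfrak m)$, and the claim is clear.

Let the characteristic be $p>0$. The image of $R^*\to Q$ lies in the image of some Frobenius kernel of $G$. Replacing $G$ by it, we may assume that the kernel $N$ of $G\to Q$ has finite height. The first Frobenius kernel of $N$ is normal in $G$. So by induction on the height we may assume that $N$ has height $1$. Then $N$ is a restricted enveloping algebra, and its profinite dual is $N^*=k[[x_i]]/(x_i^p)$.

Lift the $x_i$ to a family $\tilde x_i\in G^*$ tending to $0$. By Lemma \ref{lem:coflat}, $G^*$ is topologically free over $Q^*$. The monomials in the $\tilde x_i$ with exponents less than $p$ form a topological basis. The $p$-th power map kills the augmentation ideal of $N^*$. Hence $f_i:=\tilde x_i^p$ is $N$-invariant; that is, $f_i\in Q^*$.

The continuous map $q:Q^*\to R$ kills the $f_i$ for all $i$ outside a finite set $\Sigma$. Put
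$$R':=R[x_i\mid i\in\Sigma]/(x_i^p-q(f_i)).$$
This algebra is finite and free over $R$. We extend $q$ to $G^*\to R'$ by sending $\tilde x_i$ to $x_i$ for $i\in\Sigma$, and to $0$ otherwise.
\end{proof}

A normal Hopf subalgebra $N$ of a cocommutative Hopf algebra $G$ is the kernel of the quotient map $G\to G/GN^+$ \cite{Newman,GSV}. So Proposition \ref{prop:epi} has the following consequence, which we use without further mention. Kernels, images and quotients by normal subgroups of formal groups can be computed in sheaves. In particular, the formal modules over a formal group $G$ constitute an abelian category, exactly embedded in the category of sheaves of $G$-modules.

\section{Free Hopf algebras versus suspensions}\label{sec:free}

For a sheaf $X$ and an abelian sheaf $M$, put $H^n(X,M):=\Ext^n(\ZZ[X],M)$. For a sheaf of groups $\Gamma$ with augmentation ideal $I_\Gamma\subseteq\ZZ[\Gamma]$, and for a $\Gamma$-module $M$, put
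$$\HH^n(\Gamma,M):=\Ext^{n-1}_{\ZZ[\Gamma]}(I_\Gamma,M).$$
This is the cohomology of the classifying stack $\BB\Gamma$ relative to its base point. Thus $\HH^1$ is the group $\Der$ of crossed homomorphisms, and $\HH^2$ classifies extensions of $\Gamma$ by $M$. We use the same notation when $M$ is a bounded complex.

Let $F(D)$ be the free sheaf of groups on a sheaf $D$. Its augmentation ideal is the free module on $D$, so
\begin{equation}\label{eq:suspension}
\HH^{n+1}(F(D),M)=H^n(D,M).
\end{equation}
For formal $D$, the formal group $F(D)^\wedge$ is the free cocommutative Hopf algebra on the coalgebra $D$.

Formal abelian groups form a Grothendieck category, with generators $\ZZ[\Spec R]^\wedge$. So there are enough injectives among them. For any commutative $k$-algebra $\Lambda$, we denote by $\UU(\Lambda)$ the formal abelian group $R\mapsto(\Lambda\otimes R)^\times$.

\begin{lemma}\label{lem:acyclic}
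The following hold for all $n>0$.
\begin{itemize}
\item[(1)] If $\Lambda$ is a product of strictly henselian local $k$-algebras, then $H^n(\Spec R,\UU(\Lambda))=0$.
\item[(2)] If $I$ is an injective formal abelian group and $X$ is a formal sheaf, then $H^n(X,I)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Cartan's criterion it suffices to show that the \v Cech complex of any faithfully flat map $R\to R'$ is exact in positive degrees. Tensoring with a finite dimensional algebra commutes with products. So we may assume that $\Lambda$ is strictly henselian local.

Every finite $\Lambda$-algebra is then a product of strictly henselian local rings. So its higher fppf cohomology with coefficients in $\mathbb G_m$ vanishes, by the comparison with \'etale cohomology \cite[Theorem 11.7]{Brauer}. Therefore the \v Cech complex of $\Lambda\otimes R\to\Lambda\otimes R'$ computes the fppf cohomology of $\Lambda\otimes R$, which vanishes in positive degrees.

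(2) As a Hopf algebra $I$ is commutative. Let $\Lambda$ be the product of its strict henselizations at all primes. Grouplike elements are units, so $I$ embeds in $\UU(\Lambda)$, and the embedding splits. (Such embeddings go back to \cite{Begueri}.) By (1), the claim holds if $X$ is a finite scheme.

In general $X$ is a filtered union of finite schemes $X_\alpha$. Filtered colimits are exact, so $\ZZ[X]$ has the bar resolution with terms $\bigoplus_{\alpha_0\le\dots\le\alpha_n}\ZZ[X_{\alpha_0}]$. Hence $H^*(X,I)$ is the cohomology of the complex with terms
$$\prod_{\alpha_0\le\dots\le\alpha_n}I(X_{\alpha_0})=\Hom\Big(\bigoplus_{\alpha_0\le\dots\le\alpha_n}\ZZ[X_{\alpha_0}]^\wedge,\,I\Big).$$
Filtered colimits of formal abelian groups are exact too. So the complex inside the $\Hom$ is a resolution of $\ZZ[X]^\wedge$, and the claim follows from the injectivity of $I$.
\end{proof}

Call a bounded complex of sheaves of $G$-modules \emph{tame} if each of its cohomology sheaves has a finite filtration by submodules with formal quotients.

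\begin{proposition}\label{prop:free}
Let $G$ be a cocommutative Hopf algebra.
\begin{itemize}
\item[(1)] On the category of formal $G$-modules, $\HH^{n+1}(G,-)$ is the $n$-th right derived functor of $\Der(G,-)$.
\item[(2)] If $G=F(D)^\wedge$ for a cocommutative coalgebra $D$, then for any tame complex $M$ the restriction
$$\HH^{n+1}(G,M)\to\HH^{n+1}(F(D),M)=H^n(D,M)$$
is bijective for all $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Embed a formal $G$-module $A$, as a formal abelian group, in an injective $I$. Then $A$ embeds in the coinduced module $J:=\Map(G,I)$, which is an injective formal $G$-module. By Lemma \ref{lem:acyclic} we have $H^n(\Spec R\times G,I)=0$ for $n>0$. So $J$ is also the derived coinduction of $I$, and
$$\Ext^n_{\ZZ[G]}(M,J)=\Ext^n(M,I)$$
for every sheaf of $G$-modules $M$.

(1) As an abelian sheaf, $I_G$ is a direct summand of $\ZZ[G]$. So $\HH^{n+1}(G,J)$ is a direct summand of $H^n(G,I)$, which vanishes for $n>0$. Thus $\HH^{*+1}(G,-)$ is an effaceable, hence universal, $\delta$-functor.

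(2) For $n>0$ we have
$$H^n(D,J)=\Ext^n_{\ZZ[G]}(\ZZ[G\times D],J)=H^n(G\times D,I)=0.$$
So $H^*(D,-)$ is also a universal $\delta$-functor on formal $G$-modules. In degree $0$ the restriction is the map $\Der(G,A)\to A(D)$. It is bijective by the universal property of $G$, applied to the sections of the map of formal groups $A\rtimes G\to G$. This proves the claim for formal modules. It extends to tame complexes by the five lemma.
\end{proof}

In particular $F(D)^\wedge$ is not projective in general: its extensions by $A$ correspond to the $A$-torsors over $D$.

\section{Simplicial Hopf algebras versus formal homotopy types}\label{sec:simplicial}

The \emph{homotopy Hopf algebras} $\pi_nG$ of a simplicial cocommutative Hopf algebra $G$ are the homology objects of its Moore complex. By Section \ref{sec:sheaves} they represent the homotopy sheaves of $G$. A \emph{weak equivalence}, of simplicial Hopf algebras or of simplicial sheaves of groups, is a map which induces isomorphisms on all $\pi_n$.

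Inverting the weak equivalences of simplicial sheaves of groups gives an $\infty$-category. Via $\Gamma\mapsto\BB\Gamma$ it is the $\infty$-category of pointed connected hypercomplete stacks; see \cite{Jardine} and \cite[Section 7.2.2]{HTT}. Here $\pi_{n+1}\BB\Gamma=\pi_n\Gamma$.

For a $\pi_0\Gamma$-module $M$, let $\HH^*(\Gamma,M)$ be the cohomology of $\BB\Gamma$ relative to its base point. It is invariant under weak equivalences, and there is a natural spectral sequence
\begin{equation}\label{eq:ss}
E_1^{pq}=\HH^q(\Gamma_p,M)\ \Longrightarrow\ \HH^{p+q}(\Gamma,M).
\end{equation}

\begin{lemma}\label{lem:whitehead}
Let $f:\Gamma\to\Gamma'$ be a map of simplicial sheaves of groups, all of whose homotopy sheaves are formal. Assume that $f$ induces an isomorphism on $\pi_0$, and on $\HH^*(-,A)$ for every formal $\pi_0$-module $A$. Then $f$ is a weak equivalence.
\end{lemma}

\begin{proof}
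Put $G:=\pi_0\Gamma$. If the claim fails, let $P=\pi_m(\BB\Gamma',\BB\Gamma)$ be the first non-zero relative homotopy sheaf. Then $m\ge2$, and there is an exact sequence of $G$-modules
$$0\to\operatorname{coker}\pi_{m-1}f\to P\to\ker\pi_{m-2}f\to0.$$
Its outer terms are formal. So $P$ has a non-zero formal quotient $A$: the kernel if it is non-zero, and $P$ itself otherwise.

Apply the relative Hurewicz theorem to the stalks of the universal covers. It shows that their relative homology sheaves vanish below degree $m$, and that in degree $m$ the relative homology is $P$. Hence
$$H^m(\BB\Gamma',\BB\Gamma;A)=\Hom_G(P,A)\ne0,$$
which contradicts the assumption.
\end{proof}

\begin{theorem}\label{thm:simplicial}
Over any field, $G\mapsto\BB G$ is an equivalence between the following $\infty$-categories.
\begin{itemize}
\item[$\bullet$] Simplicial cocommutative Hopf algebras, with the weak equivalences inverted.
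\item[$\bullet$] The full subcategory of the pointed connected hypercomplete stacks all of whose homotopy sheaves are formal.
\end{itemize}
The latter is a reflective subcategory of all pointed connected hypercomplete stacks.
\end{theorem}

\begin{proof}
We construct an inverse by resolving and then completing.

The functor sending a sheaf of groups $\Gamma$ to the family of sets $(\Gamma(R))_R$ has a left adjoint. (Here $R$ runs through a set of representatives of the isomorphism classes.) The resulting comonad is
$$\bot\Gamma=F\Big(\coprod_R\coprod_{\gamma\in\Gamma(R)}\Spec R\Big).$$
Its standard resolution of $\Gamma$ is contractible after evaluation at any $R$.

For a simplicial sheaf of groups $\Gamma$, let $Q\Gamma$ be the diagonal of the standard resolution. Then $Q\Gamma\to\Gamma$ is a natural weak equivalence, and each $(Q\Gamma)_p$ is of the form $F(D_p)$ with $D_p$ formal. Applying $(-)^\wedge$ in every degree, we obtain a simplicial cocommutative Hopf algebra $L\Gamma$ and natural maps
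\begin{equation}\label{eq:unit}
\Gamma\xleftarrow{\ \simeq\ }Q\Gamma\xrightarrow{\ \eta\ }L\Gamma.
\end{equation}
The map $\eta$ has two properties.
\begin{itemize}
\item[(a)] It identifies $\pi_0L\Gamma$ with $(\pi_0\Gamma)^\wedge$. Indeed, $\pi_0$ is a coequalizer and $(-)^\wedge$ is a left adjoint.
\item[(b)] It induces isomorphisms on $\HH^*(-,A)$ for all formal $\pi_0L\Gamma$-modules $A$. This follows from \eqref{eq:ss} and Proposition \ref{prop:free}~(2).
\end{itemize}
All homotopy sheaves of $L\Gamma$ are formal. So by (a), (b) and Lemma \ref{lem:whitehead}, the functor $L$ preserves weak equivalences. For the same reason $\eta$ is a weak equivalence whenever the homotopy sheaves of $\Gamma$ are formal.

If $G$ is a simplicial Hopf algebra, then $QG\to G$ factors uniquely through $\eta$. The resulting natural map $LG\to G$ is a weak equivalence, by the two-out-of-three property. Thus $L$ and the inclusion induce mutually inverse equivalences between the two $\infty$-categories of the claim.

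Finally, applying $L$ to \eqref{eq:unit} gives weak equivalences, again by (a), (b) and Lemma \ref{lem:whitehead}. So $L$ is a localization functor by \cite[Proposition 5.2.7.4]{HTT}.
\end{proof}

Consequently, every Postnikov invariant is realized by Hopf algebras.

\begin{corollary}\label{cor:postnikov}
The following hold.
\begin{itemize}
\item[(1)] Let $n\ge1$. Let $G$ be a simplicial cocommutative Hopf algebra with $\pi_iG=0$ for $i\ge n$, and let $A$ be a formal $\pi_0G$-module. Consider the simplicial cocommutative Hopf algebras with $\pi_i=0$ for $i>n$, together with identifications of their $\pi_n$ with $A$ and of their $(n-1)$-truncation with $G$. Up to weak equivalence they are classified by $\HH^{n+2}(G,A)$.
\item[(2)] Crossed modules of cocommutative Hopf algebras with $\pi_0=H$ and $\pi_1=A$ are classified by $\HH^3(H,A)$, up to zigzags of such crossed modules inducing the identity on $H$ and $A$.
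\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:simplicial} and the classification of pointed Postnikov stages in an $\infty$-topos \cite[Section 7.2.2]{HTT}.

For (2), recall that these crossed modules are the simplicial cocommutative Hopf algebras of Moore length at most $1$ \cite{BIII,Emir}. Truncation of the Moore complex is a functor to them which preserves weak equivalences. The natural map to the truncation is a weak equivalence if $\pi_i=0$ for $i>1$. So (2) is the case $n=1$ of (1).
\end{proof}

In the manner of Sweedler \cite{Sweedler}, one can form the complex of normalized coalgebra maps $H^{\otimes n}\to A$. Its cohomology maps to $\HH^*(H,A)$. The next examples show that it is too small to classify crossed modules.

\begin{example}
Let $k=\mathbb R$ and $H=A=k[\ZZ/2]$. The cohomology of $\BB H$ is that of the group $\ZZ/2\times\operatorname{Gal}(\mathbb C/\mathbb R)$. Hence $\HH^3(H,A)=(\ZZ/2)^3$. The third cohomology of the complex of coalgebra maps is only $\ZZ/2$.
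\end{example}

\begin{example}
Let $k$ have characteristic $p>0$; it may be algebraically closed. Let $H=A=k[x]/(x^p)$ with $x$ primitive and the trivial action, so that both represent $\alpha_p$. The sheaf $\mathbb G_a$ is acyclic on finite schemes. So $\HH^n(\alpha_p,\mathbb G_a)$ is computed by normalized cochains, and it equals $k$ for all $n\ge1$.

The Frobenius map kills all normalized cochains of positive degree. So the sequence $0\to\alpha_p\to\mathbb G_a\to\mathbb G_a\to0$ gives an exact sequence
$$0\to\HH^2(\alpha_p,\mathbb G_a)\to\HH^3(H,A)\to\HH^3(\alpha_p,\mathbb G_a)\to0.$$
For the same reason, the third cohomology of the complex of coalgebra maps is carried isomorphically onto the right hand term. The non-zero classes in the left hand term therefore have no cocycle.
\end{example}

\section{Crossed modules versus cohomology classes}\label{sec:xmod}

We now drop the cocommutativity of the top Hopf algebra. Following \cite{FLV} and \cite[Section 3]{BII}, we consider the following category.

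\smallskip
Its \underline{objects} consist of a cocommutative Hopf algebra $B$, a Hopf algebra $Y$ which is a $B$-module algebra and a $B$-module coalgebra, and a Hopf algebra map $\kappa:Y\to B$. They satisfy
\begin{itemize}
\item[(X1)] $\kappa(y_1)\otimes y_2=\kappa(y_2)\otimes y_1$,
\item[(X2)] $\kappa(b\act y)=b_1\kappa(y)S(b_2)$,
\item[(X3)] $yy'=(\kappa(y_1)\act y')\,y_2$.
\end{itemize}

Its \underline{morphisms} are pairs of Hopf algebra maps which are compatible with $\kappa$ and with the actions.

\subsection{Homotopy Hopf algebras and Galois coobjects}

By (X2), $N:=\kappa(Y)$ is a normal Hopf subalgebra of $B$. Put
$$\pi_0:=B/BN^+,\qquad\pi_1:=\{a\in Y\mid\kappa(a_1)\otimes a_2=1\otimes a\}.$$
By (X1), $\pi_1$ is a Hopf subalgebra of $Y$. It is central by (X3), and stable under $B$ by (X2). Condition (X3) also gives $\kappa(y)\act y'=y_1y'S(y_2)$, so the action of $B$ on $\pi_1$ factors through $\pi_0$.

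From now on we fix a cocommutative Hopf algebra $H$, and a commutative Hopf algebra $A$ which is an $H$-module algebra and coalgebra. We denote by $\mathsf{Xmod}(H,A)$ the category of crossed modules with compatible identifications $\pi_0\cong H$ and $\pi_1\cong A$. Its morphisms are those which induce the identity on both. Its connected components are the \emph{weak equivalence classes}.

Let $\PP(R)$ be the groupoid of the \emph{Galois coobjects} of $A_R$; cf.\ \cite{Caenepeel}. Such an object is an invertible $A_R$-module $L$ with a coassociative $R$-linear map $\Delta:L\to L\otimes_RL$. This map is semilinear over the comultiplication $\Delta_A$ of $A$, and its linear extension
\begin{equation}\label{eq:galois}
\Delta_A^*L\to L\otimes_RL
\end{equation}
is bijective. Pulling back \eqref{eq:galois} along $\varepsilon\otimes\varepsilon$ provides $L$ with a counit. Geometrically, $L$ is a central extension of the group scheme $\Spec A_R$ by $\mathbb G_m$.

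With the product $\otimes_{A_R}$, these groupoids form a strictly commutative Picard stack $\PP$, on which $H$ acts. By Deligne's equivalence \cite[Exp.~XVIII, 1.4]{SGA4} we regard $\PP$ as a complex of $H$-modules in degrees $-1$ and $0$.

\begin{lemma}\label{lem:tame}
The complex $\PP$ is tame.
\end{lemma}

\begin{proof}
Let $Z\subseteq\UU(A\otimes A)$ be the formal $H$-module of the units $\gamma$ satisfying
$$(\Delta\otimes1)(\gamma)\,(\gamma\otimes1)=(1\otimes\Delta)(\gamma)\,(1\otimes\gamma).$$
The substack of those $L$ which become free after a cover of $\Spec R$ is the complex
\begin{equation}\label{eq:cleft}
\UU(A)\to Z,\qquad u\mapsto\Delta(u)(u\otimes u)^{-1}.
\end{equation}
Its cohomology sheaves are formal, and its automorphism sheaf is that of $\PP$.

An invertible $A_R$-module becomes free after a cover if and only if its fibres over the geometric points of $\Spec R$ are free. So the quotient of $H^0(\PP)$ by the cokernel of \eqref{eq:cleft} embeds in the \'etale formal group given by the discrete Galois module $\Pic(A\otimes\bar k)$. Its image is given by the Galois submodule of the classes which admit a Galois coobject structure. Indeed, such a structure is defined over a finite extension $k'$ of $k$, and can be pulled back to any $k'$-algebra. So the quotient is formal as well.
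\end{proof}

\subsection{The classification}

Let $B\to H$ be a surjection of cocommutative Hopf algebras. The cohomology of $\BB H$ relative to $\BB B$ fits into an exact sequence
\begin{equation}\label{eq:triple}
H^2(\BB H,\BB B;\PP)\to\HH^2(H,\PP)\to\HH^2(B,\PP).
\end{equation}

\begin{proposition}\label{prop:dictionary}
The objects of $\mathsf{Xmod}(H,A)$ with a given surjection $B\to H$ are classified, up to isomorphism over $B$, by $H^2(\BB H,\BB B;\PP)$. A morphism in $\mathsf{Xmod}(H,A)$ over $b:B'\to B$ exists if and only if the class of its source is the pullback along $b$ of the class of its target.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $B\to H$.

\emph{Step 1.} Consider the Hopf algebras $Y$ with a cocentral surjection $\kappa:Y\to N$ whose coinvariant subalgebra is central and identified with $A$. We show that they correspond to the monoidal functors of stacks $N\to\PP$.

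Given $Y$, Lemma \ref{lem:coflat} allows us to apply Lemma \ref{lem:fibres}. Write $L_n:=Y_n$ for $n\in N(R)$. Then $L_1=A_R$ and $L_nL_{n'}\subseteq L_{nn'}$. By cocentrality also
$$\Delta(L_n)\subseteq L_n\otimes_RL_n,\qquad S(L_n)\subseteq L_{n^{-1}}.$$
The $R$-coalgebra $L_n$ is projective with non-zero fibres. So it contains an element $y$ with $\varepsilon(y)=1$. From $y_1S(y_2)=1$ we get $L_nL_{n^{-1}}=A_R$ for every $n$.

As for any strongly graded ring, it follows that the multiplications $L_n\otimes_{A_R}L_{n'}\to L_{nn'}$ are bijective. In particular each $L_n$ is invertible. The maps \eqref{eq:galois} for $L_n$ and for $L_{n^{-1}}$ are maps of invertible modules whose tensor product is the identity. So they are bijective, and $n\mapsto L_n$ is a monoidal functor $N\to\PP$.

Conversely, let such a functor be given. Each $L_n$ is projective over $R$. So by Lemma \ref{lem:fibres} these are the fibres of an injective $N$-comodule $Y$. The maps
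$$L_n\otimes_RL_{n'}\to L_{nn'},\qquad L_n\to L_n\otimes_RL_n,\qquad L_n\to R$$
correspond to comodule maps along the multiplication, the comultiplication and the counit of $N$. They make $Y$ a bialgebra, since the axioms can be checked on fibres. The composite of the coaction with the counit of $Y$ is a cocentral bialgebra map $\kappa:Y\to N$. It is surjective because the counits of the $L_n$ are, and its coinvariants are the central subalgebra $A$.

Pull back \eqref{eq:galois} along the algebra map $a\otimes a'\mapsto aS(a')$. This gives a map $S:L_n\to L_n^{-1}=L_{n^{-1}}$ with $y_1S(y_2)=\varepsilon(y)1$. Symmetrically we get a left convolution inverse of the identity. So $Y$ is a Hopf algebra. The two constructions are mutually inverse.

\emph{Step 2.} We translate the action. Consider the $B$-actions on $Y$ which make it a module algebra and coalgebra, extend the given action on $A$, and satisfy (X2). By Lemma \ref{lem:fibres}, such an action is a family of isomorphisms
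$$L_n\to L_{bnb^{-1}},\qquad b\in B(R).$$
They are semilinear over the action of $b$ on $A_R$, compatible with products and coproducts, and associative in $b$. This is exactly a $B$-equivariant structure on the monoidal functor $N\to\PP$.

On fibres, (X3) reads $yy'=(n\act y')y$ for $y\in L_n$. It says that every $n\in N(R)$ acts by the canonical isomorphism
\begin{equation}\label{eq:conj}
L_{n'}\cong L_n\otimes L_{n'}\otimes L_n^{-1}\cong L_{nn'n^{-1}},
\end{equation}
which comes from the symmetry of $\PP$.

\emph{Step 3.} The map $f:\BB B\to\BB H$ has fibre $\BB N$. Let $C$ be the cone of $\PP\to Rf_*f^*\PP$, and put $\mathcal G:=\tau_{\le0}(C[1])$. Then
$$H^2(\BB H,\BB B;\PP)=H^0(\BB H,C[1])=H^0(\BB H,\mathcal G).$$
Over the base point, $C$ is the reduced cohomology complex of $\BB N$. So the fibre of $\mathcal G$ there is the Picard stack of pointed maps $\BB N\to\BB\PP$; that is, of monoidal functors $N\to\PP$.

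The pullback $f^*\mathcal G$ is this stack with the action of $B$ by conjugation on $N$ and through $H$ on $\PP$. The action of $N$ is trivialized by \eqref{eq:conj}. Since $f$ is a gerbe, the sections of $\mathcal G$ are those sections of $f^*\mathcal G$ on which $N$ acts by this trivialization. These are the data of Step 2, which proves the first claim.

A morphism over $b:B'\to B$ is a compatible family of maps $L'_n\to L_{b(n)}$. They are bijective, because those for $n$ and $n^{-1}$ multiply to the identity of $A_R$. So a morphism is an isomorphism from its source to the pullback of its target.
\end{proof}

By \eqref{eq:triple}, every object of $\mathsf{Xmod}(H,A)$ has a class in $\HH^2(H,\PP)$. We call it the \emph{Postnikov class}.

\begin{theorem}\label{thm:xmod}
Over any field, the Postnikov class is a bijection from the weak equivalence classes in $\mathsf{Xmod}(H,A)$ to $\HH^2(H,\PP)$.
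\end{theorem}

\begin{proof}
By Proposition \ref{prop:dictionary} the class is constant on connected components. By Lemma \ref{lem:tame} we may apply Proposition \ref{prop:free}~(2) to $\PP$.

\emph{Surjectivity.} Let $x\in\HH^2(H,\PP)$. Pulling it back to the free sheaf of groups on the coalgebra $H$, we obtain by \eqref{eq:suspension} a class in $H^1(H,\PP)$. Its restriction to any finite subscheme of $H$ vanishes on some finite flat cover of that subscheme. Let $D$ be the coproduct of these covers.

Then $D$ is formal, $D\to H$ is an epimorphism of sheaves, and the class vanishes in $H^1(D,\PP)$. So $B:=F(D)^\wedge\to H$ is surjective, and by Proposition \ref{prop:free}~(2) the class $x$ vanishes in $\HH^2(B,\PP)$. By \eqref{eq:triple} and Proposition \ref{prop:dictionary}, $x$ is the class of a crossed module over $B$.

\emph{Injectivity.} Take two crossed modules with the same Postnikov class. Pull them back along surjections from free Hopf algebras. This does not change their weak equivalence classes. So we may assume that they are given by classes $\xi$ and $\xi'$ over $B=F(D)^\wedge$ and $B'=F(D')^\wedge$.

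Put $B'':=F(D\sqcup D')^\wedge$, with the induced surjection to $H$. By Proposition \ref{prop:free}~(2), restriction gives an isomorphism
$$\HH^*(B'',\PP)\cong\HH^*(B,\PP)\oplus\HH^*(B',\PP).$$
Hence there is an exact Mayer--Vietoris sequence
$$H^2(\BB H,\BB B'';\PP)\to H^2(\BB H,\BB B;\PP)\oplus H^2(\BB H,\BB B';\PP)\to\HH^2(H,\PP),$$
whose second map is the difference of the Postnikov classes. So $\xi$ and $\xi'$ are restrictions of a single class over $B''$. By Proposition \ref{prop:dictionary}, both crossed modules map to the crossed module given by that class.
\end{proof}

\subsection{Finite dimensional representatives}

The Hopf algebra $B$ constructed above is infinite dimensional. To replace it by a finite dimensional one we use a theorem of Brion \cite[Theorem 1.1]{Brion}. It states that for any exact sequence $1\to M\to E\to G\to1$ of algebraic groups over a field, with $G$ finite, some finite subgroup scheme of $E$ maps onto $G$.

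\begin{theorem}\label{thm:finite}
If $H$ and $A$ are finite dimensional, then every weak equivalence class in $\mathsf{Xmod}(H,A)$ contains a crossed module in which both $B$ and $Y$ are finite dimensional.
\end{theorem}

\begin{proof}
Let $G$ be a finite group scheme; that is, a finite dimensional cocommutative Hopf algebra. Call a $G$-module \emph{algebraic} if it is given by a commutative affine group scheme of finite type with an action of $G$. Call a cohomology class of $G$ \emph{negligible} if it vanishes on some finite group scheme mapping onto $G$.

(i) \emph{If $M$ is algebraic, then every class in $\HH^2(G,M)$ is negligible.}

The class is an extension $E$ of $G$ by $M$. As an $M$-torsor over the finite scheme $G$, it is affine of finite type by descent. Its multiplication is a map of torsors over $G\times G\to G$, so it is algebraic too. The extension splits over the finite subgroup scheme given by Brion's theorem.

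(ii) \emph{For any action of $G$ on $A$, every class in $\HH^3(G,\UU(A))$ is negligible.}

Let $k^s$ be the separable closure of $k$. Then $A\otimes k^s$ is a finite product of strictly henselian local rings. By Lemma \ref{lem:acyclic}~(1) and the argument of Proposition \ref{prop:free}~(1),
$$\HH^3\big(G,\Map(G,\UU(A\otimes k^s))\big)=0.$$
The cohomology of the finite schemes $G^n$ commutes with filtered colimits, hence so does $\HH^*(G,-)$. So the class vanishes in the algebraic module $M':=\Map(G,\UU(A\otimes k'))$ for some finite separable extension $k'$.

Since $\UU(A)$ is smooth, the map from $M'$ to the quotient algebraic group $M'':=M'/\UU(A)$ is an epimorphism of sheaves. Therefore the class comes from $\HH^2(G,M'')$, and (i) applies.

Now $A_R$ is Artinian, so all invertible $A_R$-modules are free. Hence $\PP$ is the complex \eqref{eq:cleft} of algebraic modules, and there are exact sequences
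$$\HH^2(G,Z)\to\HH^2(G,\PP)\to\HH^3(G,\UU(A))$$
for all $G$ over $H$. Applying first (ii) and then (i), we see that any $x\in\HH^2(H,\PP)$ vanishes on some finite dimensional $B$ mapping onto $H$. By \eqref{eq:triple} and Proposition \ref{prop:dictionary}, $x$ is the class of a crossed module over $B$. By construction $\dim Y=\dim A\cdot\dim N$, where $N$ is the kernel of $B\to H$.
\end{proof}

\begin{example}
Let $k$ be algebraically closed. Let $H=kG$ be a group algebra, and let $A=k^F$ be the algebra of functions on a finite group $F$, on which $G$ acts by automorphisms. Every cover of $\Spec k$ has a section. So $\HH^2(H,\PP)$ is the hypercohomology of the group $G$ with coefficients in $C^1(F,k^\times)\to Z^2(F,k^\times)$.

Write $\widehat F:=\Hom(F,k^\times)$ and $M(F):=H^2(F,k^\times)$. The set of weak equivalence classes then fits into the exact sequence
$$H^1(G,M(F))\to H^3(G,\widehat F)\to\HH^2(H,\PP)\to H^2(G,M(F))\to H^4(G,\widehat F).$$
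The term $H^3(G,\widehat F)$ is the invariant of Mac Lane and Whitehead. The term $H^2(G,M(F))$ has no counterpart for groups.

For instance, let $k=\mathbb C$, $G=\ZZ/2$ and $F=A_5$, with the trivial action. Then $\widehat F=0$, but there are two classes. The non-trivial one is represented, with the trivial action, by the composite
$$k^{SL_2(5)}\to k^{\{\pm1\}}\cong k[\ZZ/2]\subseteq k[\ZZ/4],$$
where the first map is restriction to the centre.
\end{example}

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer 1973.

\bibitem{Begueri} L. B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France 4 (1980).

\bibitem{BII} G. B\"ohm, \emph{Crossed modules of monoids II. Relative crossed modules}, Appl. Categ. Structures 28 (2020).

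\bibitem{BIII} G. B\"ohm, \emph{Crossed modules of monoids III. Simplicial monoids of Moore length 1}, Appl. Categ. Structures 29 (2021).

\bibitem{BR} D. Bourn and D. Rodelo, \emph{Cohomology without projectives}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 48 (2007).

\bibitem{Breen} L. Breen, \emph{Th\'eorie de Schreier sup\'erieure}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{Brion} M. Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015).

\bibitem{Caenepeel} S. Caenepeel, \emph{Brauer Groups, Hopf Algebras and Galois Theory}, Kluwer 1998.

\bibitem{CK} A. Chirvasitu and P. Kasprzak, \emph{On the Hopf (co)center of a Hopf algebra}, J. Algebra 464 (2016).

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer 1970.

\bibitem{Emir} K. Emir, \emph{The Moore complex of a simplicial cocommutative Hopf algebra}, arXiv:1905.09620.

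\bibitem{FLV} J. M. Fern\'andez Vilaboa, M. P. L\'opez L\'opez and E. Villanueva Novoa, \emph{$\mathsf{Cat}^1$-Hopf algebras and crossed modules}, Comm. Algebra 35 (2006).

\bibitem{GSV} M. Gran, F. Sterck and J. Vercruysse, \emph{A semi-abelian extension of a theorem by Takeuchi}, J. Pure Appl. Algebra 223 (2019).

\bibitem{Brauer} A. Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland 1968.

\bibitem{Jardine} J. F. Jardine, \emph{Local Homotopy Theory}, Springer 2015.

\bibitem{KPT} L. Katzarkov, T. Pantev and B. To\"en, \emph{Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009).

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press 2009.

\bibitem{MW} S. Mac Lane and J. H. C. Whitehead, \emph{On the 3-type of a complex}, Proc. Nat. Acad. Sci. USA 36 (1950).

\bibitem{Majid} S. Majid, \emph{Strict quantum 2-groups}, arXiv:1208.6265.

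\bibitem{Newman} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975).

\bibitem{SZ} A. Sciandra and Z. Zuo, \emph{On the semi-abelianness of cocommutative Hopf monoids}, arXiv:2603.22200.

\bibitem{Sweedler} M. E. Sweedler, \emph{Cohomology of algebras over Hopf algebras}, Trans. Amer. Math. Soc. 133 (1968).

\bibitem{Toen} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006).

\end{thebibliography}

\end{document}
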